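\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ex}{\mathbb E}
\newcommand{\aas}{a.a.s.}
\newcommand{\bmu}{\bar\mu}

\title{A short proof of the clustering window theorem\\ for random linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $cn$ random linear equations over GF(2) in $n$ variables, with $r\ge3$
variables in each equation, and let $c_r^*$ be the clustering threshold. Gao and
Molloy proved that for $c=c_r^*+n^{-\delta}$ with $\delta$ small, the solution
clusters are $\Omega(n^{1-r\delta})$-separated and have connectivity parameter
$n^{\Theta(\delta)}$. Their proof rests on a long analysis of the stripping process
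carried out in separate work. We give a short, self-contained proof. It improves
the separation to $n^{1-\delta}/\log^2n$, and the lower bound on the connectivity
parameter from $n^{\delta/20}$ to $\Omega(n^{\delta/2})$. It also applies at
$c=c_r^*-n^{-\delta}$, where it recovers their upper bound and proves the lower
bound that they conjectured.
\end{abstract}

\section{Introduction}

Statistical physics predicts that the solutions of a random constraint satisfaction
problem break into many distant clusters well before the problem becomes
unsatisfiable. Random linear equations over GF(2), or $r$-XORSAT, are a basic test
case for this prediction. Here the clusters appear together with the 2-core of the
underlying hypergraph. This was argued in~\cite{cdmm,mrz}, and proved by Achlioptas
and Molloy~\cite{am} and by Ibrahimi, Kanoria, Kraning and Montanari~\cite{ikkm} for
every constant density other than the threshold $c_r^*$.

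Gao and Molloy~\cite{gm} studied densities $c_r^*\pm n^{-\delta}$. Just above the
threshold, they showed that travelling through a cluster requires steps that change
$n^{\Theta(\delta)}$ variables, and that travelling between clusters requires much
larger steps. A power law of this kind agrees with calculations on trees by Montanari
and Semerjian~\cite{ms}. The upper bound in~\cite{gm} is deduced from a theorem on the
depth of vertices in the stripping process, proved in~\cite{slow1} above the threshold
and in~\cite{slow2} below it. The lower bound uses round-by-round estimates
from~\cite{slow1}, and the separation adapts the analysis of linked sets in~\cite{am}.

The purpose of this paper is to prove these results directly. We use none of the lemmas
of those papers, and no earlier result on the 2-core. Apart from the known fact that
solutions exist, we need only the inequalities of Markov, Chebyshev, Kolmogorov, Azuma
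and McDiarmid.

\section{Main results}

\subsection{Random linear equations and random hypergraphs}

Let $\mathcal H_r(n,m)$ be the uniformly random simple $r$-uniform hypergraph with $n$
vertices and $m$ hyperedges. The system $X_r(n,m)$ has a variable for each vertex and
an equation for each hyperedge, which sets the sum of its $r$ variables equal to an
independent uniform element of GF(2). The \emph{2-core} of a hypergraph is what remains
after repeatedly deleting vertices of degree at most one together with their
hyperedges. For $r\ge3$ its threshold~\cite{molloy,kim} is
\[
c_r^*=\frac1r\min_{\mu>0}\psi(\mu),\qquad\text{where}\quad
\psi(\mu)=\frac{\mu}{(1-e^{-\mu})^{r-1}}.
\]
An event holds \emph{\aas}\ if its probability tends to 1 as $n\to\infty$. There is a
constant $c_r^{\rm sat}>c_r^*$ such that $X_r(n,cn)$ \aas\ has a solution whenever
$\limsup c<c_r^{\rm sat}$~\cite{dm,cuckoo,ps}. We use this only to know that the
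statements below are not vacuous.

\subsection{Solution clusters}

Two solutions are \emph{$f$-connected} if they are joined by a sequence of solutions in
which consecutive terms differ on at most $f$ variables, and \emph{$f$-separated}
otherwise. A set of solutions is $f$-connected if every two of its members are. Two
sets are $f$-separated if each member of one is $f$-separated from each member of the
other. Clusters are defined as in~\cite{am,gm}.

\begin{definition}
A \emph{core flippable cycle} is a set of vertices $v_1,\dots,v_t$ for which there are
distinct hyperedges $e_1,\dots,e_t$ of the 2-core such that $v_i$ lies in $e_i$, in
$e_{i+1}$, and in no other hyperedge of the 2-core (indices mod $t$). Two solutions are
in the same \emph{cluster} if every vertex of the 2-core on which they differ lies on a
core flippable cycle.
\end{definition}

\subsection{Our contribution}

\begin{theorem}\label{above}
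Fix $r\ge3$. There are constants $\kappa=\kappa(r)$ and $Z=Z(r)>0$ such that for every
constant $0<\delta<1/2$ and $c=c_r^*+n^{-\delta}$, \aas\ in $X_r(n,cn)$:
\begin{enumerate}
\item[(a)] every cluster is $n^{\kappa\delta}$-connected;
\item[(b)] if $\delta<2/5$, every two clusters are $(n^{1-\delta}/\log^2n)$-separated;
\item[(c)] if $\delta<1/4$, every cluster contains two solutions that are
$Zn^{\delta/2}$-separated.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{below}
Fix $r\ge3$. There are constants $\kappa=\kappa(r)$ and $Z=Z(r)>0$ such that for every
constant $0<\delta<1/2$ and $c=c_r^*-n^{-\delta}$, \aas\ in $X_r(n,cn)$:
\begin{enumerate}
\item[(a)] the set of all solutions is $n^{\kappa\delta}$-connected;
\item[(b)] if $\delta<1/4$, some two solutions are $Zn^{\delta/2}$-separated.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}

\noindent(i) Theorem~\ref{above} contains the main theorem of~\cite{gm} (Theorem~6 of
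the arXiv version). That theorem is stated for sufficiently small $\delta$, with
$\Omega(n^{1-r\delta})$ in (b) and $n^{\delta/20}$ in (c). It is remarked there that
(a) and (b) extend to all $\delta<1/2$. This is covered too, since
$n^{1-r\delta}=o(1)$ for $\delta\ge2/5$.

\noindent(ii) Theorem~\ref{below}(a) is Theorem~7 of~\cite{gm}, and
Theorem~\ref{below}(b) proves Conjecture~8 of~\cite{gm}.

\medskip
The proof has two main ingredients. The first replaces the depth theorems
of~\cite{slow1,slow2}. We give the copies of the vertices random labels, which drive
the stripping process, and we observe that the whole run depends only on where the two
lowest copies of each vertex are. Given the run, all other copies are allocated
\emph{independently}. The depth is then governed by a linear recursion, which involves
the process only through one weighted sum of the sizes of its rounds. Estimates up to a
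constant factor suffice to bound that sum. The second ingredient is a single first
moment count of small solutions of the homogeneous system. Applied to the 2-core, it
gives the separation. Applied to the hypergraphs met on the way to the 2-core, it gives
the lower bounds.

Several of our tools are borrowed. The allocation and partitioning model is due to Cain
and Wormald~\cite{cw}. The labels are Kim's cut-off line algorithm~\cite{kim}, and
Lemma~\ref{track} is a form of his analysis of it; see also Janson and
Luczak~\cite{jl}. Moving inside a cluster by back-substitution along a stripping order
comes from~\cite{am,ikkm}. The idea of exposing the rounds while keeping some
randomness in the removed hyperedges is from~\cite{slow1}, where the conditioning is
different. The count in Lemma~\ref{count} is of a type familiar from weight
distributions of low-density parity-check codes~\cite{dru}.

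\section{AP-model and the cut-off line}\label{sec:model}

From now on $c=c_r^*\pm n^{-\delta}$ with $0<\delta<1/2$, and $m=cn$; we ignore the
rounding of $m$. We call the two signs \emph{supercritical} and \emph{subcritical}. Put
\[
\lambda=rc,\qquad \eta=n^{-\delta/2},\qquad \zeta=\eta/\log n,\qquad
\xi=n^{-1/2}\log n,
\]
and note that $\xi=o(\zeta^2)$. All constants, including implicit ones, depend only on
$r$, and $n$ is large in terms of $r$ and $\delta$. We write $f\asymp g$ if $f$ is $g$
times a factor lying between two positive constants.

Let $\theta(\mu)=(r-1)\mu/(e^\mu-1)$. This function has negative derivative and falls
from $r-1$ to $0$, and $\psi'/\psi=(1-\theta)/\mu$. So $\psi$ has a unique minimum
point $\mu^*$, where $\theta(\mu^*)=1$. Fix a small constant $0<\nu<\mu^*/2$, to be
specified in Section~\ref{sec:a}; it matters only in the subcritical case. For
$\nu/2\le\mu\le\lambda$ we have
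\begin{equation}\label{calc}
1-\theta(\mu)\asymp\psi'(\mu)\asymp\mu-\mu^*.
\end{equation}
In both cases, let $\bmu$ be the larger root of $\psi(\mu)=r(c_r^*+n^{-\delta})$.
By~\eqref{calc}, $\bmu-\mu^*=\Theta(\eta)$.

In the \emph{AP-model}, each of $rm$ numbered \emph{copies} is allocated to an
independent uniform vertex, and the copies are partitioned uniformly into hyperedges of
size $r$. Call the result $H$. Its hyperedges are distributed as $m$ independent
uniform $r$-tuples. Hence $H$ is simple with probability $e^{-c\binom r2}+o(1)$, and is
then distributed as $\mathcal H_r(n,m)$. So whatever holds \aas\ in this model still
holds \aas\ given that $H$ is simple. A union bound shows that \aas\ every degree is at
most $\log n$.

We generate the partition while stripping $H$. Give each copy an independent uniform
\emph{label} in $[0,\lambda]$, and place a \emph{line} at height $\lambda$. A
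\emph{step} first \emph{picks} a remaining copy and removes it. It then makes $r-1$
\emph{hits}, each of which removes the remaining copy of highest label and lowers the
line to that label. These $r$ copies form a hyperedge. After $k$ steps, we write
\[
\mu=\lambda(1-k/m)^{(r-1)/r}.
\]
While $\mu\ge\nu/2$, each step lowers $\mu$ by $\Theta(1/n)$. The current degree of a
vertex is its number of remaining copies. The vertex is \emph{light} if this is at most
one, and \emph{heavy} otherwise.

\medskip
\noindent{\bf STRIP:} {\em In round $i=1,2,\dots$, let $S_i$ be the set of light
vertices not yet deleted. While some vertex of $S_i$ has a remaining copy, perform a
step that picks the copy of the lowest-numbered such vertex; this vertex is the
\emph{owner} of the hyperedge formed. Then delete $S_i$. Halt when no light vertex is
left, or as soon as $\mu\le\nu$.}
\medskip

After halting, we complete the partition by further steps, always picking the
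lowest-numbered remaining copy. Let $H_i$ consist of the vertices present at the start
of round $i$ and the hyperedges formed from then on.

The \emph{history} consists of the allocation, the sequence of copies removed so far,
and the labels of those that were hit. Each pick is determined by the history. By
induction, given the history, the remaining labels are independent and uniform below
the line. So each hit is uniform among the remaining copies, and after any step the
rest of the partition is uniform. In particular we do generate the AP-model.

Let $D$ be the current number of remaining copies. Let $L$ and $Q$ be the current
numbers of vertices of degree one and two. For $s\le t$, let $Q(s,t)$ count the
vertices that have exactly two labels below $t$, both of them at least $s$.

\begin{lemma}\label{track}
A.a.s.\ the following hold at all times until STRIP halts:
\begin{enumerate}
\item[(a)] the line is at height $\mu+O(\xi)$;
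\item[(b)] $Q(s,t)/n=\frac12(t-s)^2e^{-t}+O(\xi)$ for all $0\le s\le t\le\lambda$;
\item[(c)] $L/n=g(\mu)+O(\xi)$, for a function $g(\mu)\asymp\psi(\mu)-\lambda$;
\item[(d)] $Q=\Theta(n)$ and $2(r-1)Q/D\le\theta(\mu)+O(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hit made when $d$ copies remain lowers the logarithm of the line's height by an
exponential variable of mean $1/d$, independent of the history. In step $j+1$ the
values of $d$ are $r(m-j)-1,\dots,r(m-j)-(r-1)$, and these are $\Theta(n)$. So the total
drop after $k$ steps has variance $O(1/n)$ and mean
\[
\frac{r-1}{r}\log\frac m{m-k}+O(1/n)=\log(\lambda/\mu)+O(1/n).
\]
Kolmogorov's inequality gives (a).

Let $h(t)$ count the copies with label below $t$ whose vertex has another such copy.
Up to errors $O(1)$, the means of $h(t)$ and $Q(s,t)$ are $nt(1-e^{-t})$ and
$\frac n2(t-s)^2e^{-t}$. Changing the vertex and label of one copy changes each count
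by $O(1)$. By McDiarmid's inequality, \aas\ both counts are within $O(n\xi)$ of their
means for all $s,t$ on a grid of mesh $n^{-1/2}$. A.a.s.\ each cell of the grid holds
$O(\sqrt n)$ labels, so the same is true for all $s,t$. This proves (b).

Only light vertices have copies picked. So a vertex is heavy exactly when it has at
least two copies below the line, and these are then its remaining copies. With the line
at $t$ we therefore have $Q=Q(0,t)$ and $D-L=h(t)$. Also
$D=n\mu(\mu/\lambda)^{1/(r-1)}+O(1)$ by the definition of $\mu$. Now (d) follows from
$D\ge h(t)$, and (c) holds with
\[
g(\mu)=\mu(1-e^{-\mu})\left[\left(\psi(\mu)/\lambda\right)^{1/(r-1)}-1\right].\qedhere
\]
\end{proof}

By Lemma~\ref{track}(d) and~\eqref{calc}, there is a constant $\gamma>0$ such that
\aas, whenever $\mu\ge\bmu-\zeta$,
\begin{equation}\label{sub}
Q\ge\gamma n\qquad\text{and}\qquad 2(r-1)Q\le(1-\gamma\eta)D.
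\end{equation}

\section{Bounding the rounds}

Let $T$ be the number of rounds. Let $\mu_i$ be the value of $\mu$ at the start of
round $i$, let $\mu_{T+1}$ be its value on halting, and put $p_i=\mu_i-\mu_{i+1}$. Thus
round $i$ has $\Theta(np_i)$ steps.

\begin{lemma}\label{rounds}
A.a.s.\ the following hold.
\begin{enumerate}
\item[(a)] In the supercritical case, \eqref{sub} holds throughout, and STRIP halts at
the 2-core. In the subcritical case it halts with $\mu\le\nu$.
\item[(b)] $T=O(\eta^{-1}\log n)$.
\item[(c)] $\sum_{i=1}^T\min(i,T+1-i)\,p_i=O(\log(1/\eta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{track}(c) and~\eqref{calc}. In the supercritical case,
$\psi(\mu)-\lambda=-\Theta(\eta\zeta)$ for $\bmu-\zeta\le\mu\le\bmu-\zeta/2$. Reaching
this range would make $L$ negative, so $\mu>\bmu-\zeta$ throughout. Moreover
$\psi(\mu)-\lambda=\Omega((\mu-\bmu)^2)$ for $\mu\ge\bmu$. In the subcritical case,
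$\psi(\mu)-\lambda=\Omega((\mu-\bmu)^2+\eta^2)$ everywhere, so $L=\Omega(\eta^2n)$
throughout. This proves (a), and shows that in both cases $L=\Omega(n(\mu-\bmu)^2)$
whenever $|\mu-\bmu|\ge\zeta$.

A round that starts with $L$ vertices of degree one has at least $L/r$ steps, unless it
is the last round. Hence, for $\zeta\le s\le\lambda$,
\begin{equation}\label{dyadic}
\text{there are $O(1/s)$ indices $i$ with }s\le|\mu_i-\bmu|\le2s,
\end{equation}
since each such round before the last lowers $\mu$ by $\Omega(s^2)$.

In the subcritical case every round before the last lowers $\mu$ by $\Omega(\eta^2)$,
so $O(1/\eta)$ rounds start within $\eta$ of $\bmu$. Summing~\eqref{dyadic} over
$s=\eta,2\eta,4\eta,\dots$ gives $T=O(1/\eta)$.

In the supercritical case, consider only the hits made before~\eqref{sub} first fails.
Let $N_i$ be the number of vertices made light by such hits in round $i$, and let
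$N_0=|S_1|$. Round $i$ has at most $(r-1)N_{i-1}$ such hits. Given the history, each
makes a vertex light with probability $2Q/D\le(1-\gamma\eta)/(r-1)$. So
$\ex N_i\le(1-\gamma\eta)\ex N_{i-1}$, and \aas\ $N_i=0$ for
$i=\lceil2(\gamma\eta)^{-1}\log n\rceil$. As~\eqref{sub} \aas\ never fails, (b) follows.

For (c), take a point $y\in(\mu_{i+1},\mu_i)$. It lies between $\bmu$ and $\mu_j$ for
all $j\le i$ if $y>\bmu$, and for all $j>i$ if $y<\bmu$. Integrating over $y$, and then
summing~\eqref{dyadic} over $s=\zeta,2\zeta,4\zeta,\dots$, we get
\[
\sum_{i=1}^T\min(i,T+1-i)\,p_i\le\sum_{j=1}^{T+1}|\mu_j-\bmu|
\le(T+1)\zeta+O(\log(1/\zeta))=O(\log(1/\eta)).\qedhere
\]
\end{proof}

\section{Bounding the reach of a vertex}

A set $X$ of vertices is \emph{even} in a hypergraph if each hyperedge contains an even
number of copies of vertices of $X$. Flipping the variables of $X$ takes a solution to
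a solution exactly when $X$ is even in $H$.

Let $G$ consist of all vertices that are not owners, and all hyperedges formed after
STRIP halts. In the supercritical case, $G$ is \aas\ the 2-core together with isolated
vertices. For each hit made by STRIP, draw an arc from the vertex that was hit to the
owner of the hyperedge being formed. Let $R(v)$ be the set of vertices reachable from
$v$ along arcs, including $v$.

An owner has one copy in its own hyperedge and none in any later one. So we may go
through the hyperedges formed by STRIP in reverse order, and correct the parity of each
by means of its owner. This extends each even set $X$ of $G$, in exactly one way, to an
even set $\widehat X$ of $H$. An owner is added only if it receives an arc from a vertex
already in the set, so
\begin{equation}\label{ext}
\widehat X\subseteq\bigcup_{v\in X}R(v).
\end{equation}
The map $X\mapsto\widehat X$ respects symmetric differences. Every even set of $H$ is
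the extension of its intersection with $G$.

\begin{lemma}\label{reach}
There is a constant $K$ such that \aas\ $|R(v)|\le\eta^{-K}$ for every vertex $v$ of $G$.
\end{lemma}

\begin{proof}
Call the two lowest copies of each vertex \emph{basic} (all of them, if it has fewer
than two), and call the other copies \emph{extra}. The \emph{skeleton} consists of the
labels of all copies, the set of basic copies, and the vertices of the basic copies.
A heavy vertex becomes light exactly when its second lowest copy is hit, and it is then
left with its lowest copy. So the skeleton determines every pick, hit, round and owner,
as well as the set of heavy vertices at every time. Fix a skeleton for which
Lemma~\ref{rounds}(b,c) holds and $\Omega(n)$ vertices are heavy when STRIP halts. By
Lemmas~\ref{track}(d) and~\ref{rounds}, the skeleton \aas\ has these properties.

The only constraint that the skeleton places on an extra copy is that its vertex must
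have two basic copies of lower label. Since the allocation is uniform, the extra copies
are therefore allocated independently, each uniformly among the vertices allowed for
it. For an extra copy hit by STRIP, these are the $\Omega(n)$ vertices that are heavy
just after the hit.

Fix a vertex $v$ of $G$. For $1\le i\le T+1$, let $W_i$ consist of $v$ and those members
of $R(v)$ that own a hyperedge formed in round $i$ or later. Put $w_i=|W_i|$,
$Y_i=w_i-w_{i+1}$ and $Y_{T+1}=0$. Let $B_i$ be the number of extra copies that are hit
in round $i$ and belong to vertices of $W_{i+1}$.

Consider an owner from round $j$. Its lowest copy is picked. Its other copies are hit
before round $j$, and the second lowest of them all is hit in round $j-1$. It follows
that an owner from round $i$ is in $R(v)$ exactly when its hyperedge contains a copy of
a vertex of $W_{i+1}$. So $W_i$ is determined by the allocation of the extra copies hit
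in rounds $i,\dots,T$. It also follows that $Y_i$ is at most $Y_{i+1}+B_i$ plus the
number of basic copies of $v$ hit in round $i$. Hence
\[
Y_i\le2+\sum_{j\ge i}B_j.
\]

Expose the extra copies round by round, from round $T$ down to round 1. Given the later
rounds, $B_j$ is a sum of $O(np_j)$ independent indicators, each of mean $O(w_{j+1}/n)$.
So the conditional mean of $e^{B_j}$ is at most $e^{Cp_jw_{j+1}}$ for a constant $C$,
and thus
\[
\ex\exp\sum_{j\ge i}(B_j-Cp_jw_{j+1})\le1.
\]
By Markov's inequality, this sum exceeds $3\log n$ with probability at most $n^{-3}$.
There are at most $n^2$ pairs $(v,i)$, so \aas\ for all of them
\[
Y_i\le z_i:=4\log n+C\sum_{j\ge i}p_jw_{j+1}.
\]

It remains to solve this recursion. Let $\Phi_i=w_i+(i-1)z_i$. Since $z_i$ is
non-increasing in $i$, we have $w_{i+1}\le1+(T-i)z_{i+1}\le(T+1-i)z_{i+1}$. Both
$w_{i+1}$ and $iz_{i+1}$ are at most $\Phi_{i+1}$, so
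$iw_{i+1}\le\min(i,T+1-i)\Phi_{i+1}$. Therefore
\[
\Phi_i\le w_{i+1}+iz_i=\Phi_{i+1}+Cp_i\,iw_{i+1}
\le\bigl(1+C\min(i,T+1-i)\,p_i\bigr)\Phi_{i+1}.
\]
Now $\Phi_1=|R(v)|$ and $\Phi_{T+1}=1+4T\log n$. By Lemma~\ref{rounds}(b,c),
\[
|R(v)|\le(1+4T\log n)\exp\Bigl(C\sum_{i=1}^T\min(i,T+1-i)\,p_i\Bigr)\le\eta^{-K}.\qedhere
\]
\end{proof}

\section{Bounding small even sets}

Call an even set of a hypergraph \emph{heavy} if all its vertices have degree at least
two there. Its \emph{volume} is the sum of their degrees, which is an even number. A
\emph{chain} is a sequence of distinct vertices of degree two, each with an ordering of
its copies, such that the second copy of each vertex shares a hyperedge with the first
copy of the next.

\begin{lemma}\label{count}
Condition on the history up to the start of a round, or up to halting, and suppose
that~\eqref{sub} holds at that time. Let $1\le k\le\eta^2n/\log n$. In the remaining
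hypergraph, the expected number of
\begin{enumerate}
\item[(a)] chains with $k$ vertices is $O(ne^{-\gamma\eta k/2})$;
\item[(b)] heavy even sets of volume $2k$ is $O(e^{-\gamma\eta k/2})$;
\item[(c)] such sets containing a vertex of degree at least three is
$O(k^{3/2}n^{-1/2}e^{-\gamma\eta k/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partition of the remaining copies is uniform, so we may place them one at a time in
the $D$ positions of the hyperedges. Let $q=(r-1)/(D-2k)$. Given $j\le k$ disjoint pairs
of copies, the probability that each pair lies inside a hyperedge is at most $q^j$.
Indeed, the second copy of each pair has at least $D-2k$ vacant positions, and at most
$r-1$ of these are in the hyperedge of the first. By~\eqref{sub},
$2Qq\le\exp(-\gamma\eta+O(k/n))$. The expected number of chains is at most
$(2Q)^kq^{k-1}$, which gives (a).

The copies of an even set of volume $2k$ can be split into $k$ pairs that each lie
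inside a hyperedge. There are $(2k-1)!!=O((2k/e)^k)$ possible pairings. Put
$x=\sqrt{k/Q}\le1$, and write $d_v$ for the degree of $v$. The number of sets of heavy
vertices with volume $2k$ is at most
\[
x^{-2k}\prod_{v\ \rm heavy}(1+x^{d_v})\le x^{-2k}e^{Qx^2+nx^3}=(eQ/k)^ke^{nx^3}.
\]
So the expectation in (b) is $O((2Qq)^ke^{nx^3})$. This proves (b), because
$nx^3=O(k^{3/2}n^{-1/2})=o(\eta k)$. For (c), choose the vertex of degree at least three
first. This multiplies the bound by at most $nx^3$.
\end{proof}

When $H$ is simple, regard the hyperedges of its 2-core as the nodes of a multigraph,
and each vertex of degree two in the 2-core as a link joining its two hyperedges. The
cycles of this multigraph are the core flippable cycles. An even set of links is a
subgraph with all degrees even. Hence:
\begin{equation}\label{euler}
\parbox{0.85\textwidth}{a set of degree-two vertices of the 2-core is even in the 2-core
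if and only if it is a disjoint union of core flippable cycles.}
\end{equation}

\section{Proof of Theorems~\ref{above}(a) and~\ref{below}(a)}\label{sec:a}

\begin{proof}[Proof of Theorem~\ref{above}(a)]
By Lemma~\ref{rounds}(a), Lemma~\ref{count} \aas\ applies to the 2-core. Taking
$k=\lceil\eta^{-1}\log^2n\rceil$ in part (a) of that lemma, we see that \aas\ every core
flippable cycle has fewer than $k$ vertices.

Two solutions in the same cluster differ on a set $\widehat X$, where $X$ is even in $G$
and consists of isolated vertices and vertices of degree two. By~\eqref{euler}, $X$
splits into isolated vertices and core flippable cycles, and each piece is even in $G$.
Flip the extensions of the pieces one after another. This leads from one solution to
the other without leaving the cluster. By~\eqref{ext} and Lemma~\ref{reach}, each flip
changes at most $k\eta^{-K}\le n^{\kappa\delta}$ variables, where $\kappa=K/2+1$.
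\end{proof}

\begin{proof}[Proof of Theorem~\ref{below}(a)]
An even set of $G$ splits into even sets that each lie in one component. So, arguing as
above, it is enough to show that \aas\ all components of $G$ have $O(\log^4n)$ vertices.

By Lemmas~\ref{track}(a) and~\ref{rounds}(a), \aas\ $G$ has
$D=n\lambda(\nu/\lambda)^{r/(r-1)}+O(1)$ copies, all with labels below $2\nu$. The number
of ordered pairs of copies that share a vertex and have labels below $2\nu$ has mean at
most $4\nu^2n$ and variance $O(n)$. So \aas\ the degrees of $G$ satisfy
\[
\sum_vd_v(d_v-1)\le5\nu^2n\le D/(4r),
\]
where we use $r/(r-1)<2$ and choose $\nu$ small enough for the second inequality.

Condition on the history up to halting, and explore the component of a given vertex.
Start with its copies active. Repeatedly expose the hyperedge of an unexposed active
copy, and for each of its $r-1$ partners activate the other copies of the partner's
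vertex. Let $k=\lceil\log^4n\rceil$. During the first $k$ hyperedges, each partner
activates at most $\log n$ copies, and the conditional mean of this number is at most
$\sum_vd_v(d_v-1)/(D-rk)\le1/(2r)$. To reach $k$ hyperedges, the partners must activate
at least $k-\log n$ copies, while the conditional means add up to at most $k/2$. By
Azuma's inequality this has probability $e^{-\Omega(\log^2n)}$. A union bound over the
vertices completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{above}(b)}

By Lemmas~\ref{rounds}(a) and~\ref{count}(c), the probability that the 2-core has an
even set of volume at most $\eta^2n/\log n$ containing a vertex of degree at least three
is at most
\[
o(1)+\sum_{k\ge1}O\bigl(k^{3/2}n^{-1/2}e^{-\gamma\eta k/2}\bigr)
=o(1)+O(n^{-1/2}\eta^{-5/2})=o(1),
\]
as $\delta<2/5$. Suppose that two solutions differ on at most $\eta^2n/\log^2n$
variables. The vertices of the 2-core on which they differ form an even set of the
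2-core, of volume at most $\eta^2n/\log n$. So all these vertices have degree two, and
by~\eqref{euler} the solutions are in the same cluster. Thus no step of this size can
leave a cluster. \qed

\section{Proof of Theorems~\ref{above}(c) and~\ref{below}(b)}

The argument is the same for both signs. We find many vertices that become isolated in a
late round, and we show that some of them lie in no small even set.

By Lemma~\ref{track}(c) and~\eqref{calc}, $L>0$ whenever $\mu\ge\bmu+\eta$, and
$L=\Theta(\eta^2n)$ whenever $\bmu+\eta\le\mu\le\bmu+3\eta$. A round in progress always
ends within $L$ further steps. So a round that is in progress in this range ends before
$\mu$ has dropped by a further $O(\eta^2)$. Let $i$ be the first round with
$\mu_i\le\bmu+2\eta$. Then
\[
i=\Omega(1/\eta),\qquad\mu_i=\bmu+2\eta-O(\eta^2),\qquad p_i=\Theta(\eta^2).
\]
Choose the constant $Z>0$ so that $i>\ell:=\lfloor Z/\eta\rfloor$.

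Let $t$ and $s$ be the heights of the line at the start and at the end of round $i$, and
let $U$ be the set of vertices counted by $Q(s,t)$. Since $\delta<1/4$, we have
$\xi=o(\eta^4)$. So Lemma~\ref{track}(a,b) gives $|U|=\Theta(\eta^4n)$. Each $u\in U$ has
degree two in $H_i$ and loses both copies to hits in round $i$. Hence $u$ is not in the
2-core, and is an isolated vertex of $G$. The extension of $\{u\}$ is therefore an even
set of $H$ that contains $u$ and avoids the 2-core.

Suppose that $u\in U$ lies in an even set $X$ of $H$ with $|X|\le\ell$. Then $X$ misses
one of the disjoint sets $S_1,\dots,S_{\ell+1}$, say $S_j$, and $j\le i$. The part of $X$
in $H_j$ is then a \emph{heavy} even set of $H_j$. It contains $u$ and has volume at most
$\ell\log n$.

Few vertices lie in such sets. A.a.s.\ \eqref{sub} holds at the start of every round
$j\le\ell+1$, since $\mu_j\ge\mu_i>\bmu$. Given any history for which it holds at the
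start of round $j$, Lemma~\ref{count}(b) bounds the expected number of these vertices in
$H_j$ by $O(\sum_{k\le\ell\log n}k)=O(\ell^2\log^2n)$. Summing over $j$ and using
Markov's inequality, \aas\ there are at most $\eta^{-3}\log^3n=o(\eta^4n)$ of them in all.

So some $u\in U$ lies in no even set of $H$ of size at most $Z/\eta$. Consequently any
two $(Z/\eta)$-connected solutions agree on $u$. Take any solution and flip the
extension of $\{u\}$. The result lies in the same cluster and differs on $u$, so the two
solutions are $Zn^{\delta/2}$-separated. \qed

\section{Concluding remarks}

For small $\delta$, the connectivity parameter lies between $\Omega(n^{\delta/2})$ and
$n^{\kappa\delta}$ on both sides of the threshold. We have not tried to find the true
exponent, and it would be interesting to compare it with the exponents computed on trees
in~\cite{ms}. Two questions from~\cite{gm} are not settled here: whether the clusters are
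linearly separated at $c=c_r^*+n^{-\delta}$, and what happens for $\delta\ge1/2$, where
the error term in Lemma~\ref{track} exceeds the distance to the threshold.

\begin{thebibliography}{99}

\bibitem{am} D. Achlioptas and M. Molloy, The solution space geometry of random linear
equations, {\em Random Structures \& Algorithms} 46: 197--231, (2015).

\bibitem{cw} J. Cain and N. Wormald, Encores on cores, {\em Electron. J. Combin.} 13,
R81, (2006).

\bibitem{cdmm} S. Cocco, O. Dubois, J. Mandler and R. Monasson, Rigorous
decimation-based construction of ground pure states for spin glass models on random
lattices, {\em Phys. Rev. Lett.} 90, 047205, (2003).

\bibitem{dru} C. Di, T. Richardson and R. Urbanke, Weight distribution of low-density
parity-check codes, {\em IEEE Trans. Inform. Theory} 52: 4839--4855, (2006).

\bibitem{cuckoo} M. Dietzfelbinger, A. Goerdt, M. Mitzenmacher, A. Montanari, R. Pagh
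and M. Rink, Tight thresholds for cuckoo hashing via XORSAT, {\em Proc. ICALP},
213--225, (2010).

\bibitem{dm} O. Dubois and J. Mandler, The 3-XORSAT threshold, {\em Proc. FOCS},
769--778, (2002).

\bibitem{slow2} P. Gao, The stripping process can be slow: part II, arXiv:1505.02804.

\bibitem{gm} P. Gao and M. Molloy, Inside the clustering window for random linear
equations, {\em Random Structures \& Algorithms} 52: 197--218, (2018).
arXiv:1512.06657.

\bibitem{slow1} P. Gao and M. Molloy, The stripping process can be slow: part I,
arXiv:1501.02695.

\bibitem{ikkm} M. Ibrahimi, Y. Kanoria, M. Kraning and A. Montanari, The set of
solutions of random XORSAT formulae, {\em Ann. Appl. Probab.} 25: 2743--2808, (2015).

\bibitem{jl} S. Janson and M. Luczak, A simple solution to the $k$-core problem,
{\em Random Structures \& Algorithms} 30: 50--62, (2007).

\bibitem{kim} J. H. Kim, Poisson cloning model for random graphs, {\em International
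Congress of Mathematicians}, Vol.~III, 873--897, (2006). arXiv:0805.4133.

\bibitem{mrz} M. M\'ezard, F. Ricci-Tersenghi and R. Zecchina, Two solutions to diluted
$p$-spin models and XORSAT problems, {\em J. Stat. Phys.} 111: 505--533, (2003).

\bibitem{molloy} M. Molloy, Cores in random hypergraphs and Boolean formulas,
{\em Random Structures \& Algorithms} 27: 124--135, (2005).

\bibitem{ms} A. Montanari and G. Semerjian, On the dynamics of the glass transition on
Bethe lattices, {\em J. Stat. Phys.} 124: 103--189, (2006).

\bibitem{ps} B. Pittel and G. Sorkin, The satisfiability threshold for $k$-XORSAT,
{\em Combin. Probab. Comput.} 25: 236--268, (2016).

\end{thebibliography}
\end{document}
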